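\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lm}{\ell_{\rm m}}

\begin{document}

\title{Cavity cooling of arbitrary dielectrics without a scattering limit on their size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light scattering is thought to confine ground-state cavity cooling to particles smaller than the wavelength. We show that this restriction disappears when the mirrors are matched to the particle. We derive a master equation for a lossless dielectric between mirrors of finite aperture, keeping all transverse modes and all scattering back into the cavity. Within this linearized theory we prove that, for every size, shape, and aperture, sufficiently good mirrors make the phonon number arbitrarily small. At fixed finesse, every large smooth convex body reaches a cooperativity proportional to the finesse. For a sphere of radius $R$, the scattering-limited cooperativity grows exponentially with $kR$, whereas in a Gaussian mode it falls as $(kR)^{-2}$. Faster than exponential growth is impossible at a fixed force per photon. Large spheres approach the sideband-cooling limit of an ideal cavity along all three axes.
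\end{abstract}

\maketitle

\section{Introduction}

A levitated dielectric is a mechanical oscillator without clamping losses, and an optical cavity can cool its motion~\cite{Chang10,ORI10}. Particles with radii around $100$~nm have been brought to the ground state in this way~\cite{Delic20} and by feedback~\cite{Magrini21,Tebbenjohanns21}. Sensing and tests of quantum mechanics would profit from much larger masses.

The obstacle is that a large particle scatters photons out of the cavity. Pflanzer, Romero-Isart, and Cirac~\cite{Pflanzer12} quantified this with a master equation valid to all orders of scattering. They considered one prescribed cavity mode and counted every scattered photon as lost. For a sphere in a wide Gaussian mode they found a cooperativity $\cC\propto(kR)^{-2}$ at large radius $R$, with $k$ the wave number. Ground-state cooling ended at $R\approx250$~nm, and micron-sized spheres reached only $\cC\approx0.05$ and about $350$ phonons. They suggested that objects tailored to the cavity mode might do better.

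Later work has followed two lines. For a single passage of the light, Maurer {\it et al.}~\cite{Maurer23} showed numerically that feedback can cool spheres of a few microns to the ground state. H\"upfl, Rotter, and Stickler~\cite{Hupfl26} expressed the master equation of any lossless object through its scattering matrix and optimized the illumination. Their scattering is instantaneous, so it does not describe cavity cooling. For structured surroundings, Lednev {\it et al.}~\cite{Lednev26} included the full mode structure of a cavity, but for a point dipole. To our knowledge it has remained open whether scattering limits the size of a dielectric that a passive cavity can cool.

Here we show that it does not. We keep the particle as it is, select a standing wave that already contains the scattered light, and shape the mirrors to it. Mirrors designed for a prescribed mode are known in resonator optics~\cite{Belanger91,Hughes25}, and so is the confinement of a Fabry-P\'erot mode by a microsphere~\cite{Wu19}. Our contribution is to bound the cooling rates of such cavities and to prove, for the full Maxwell equations with all Fresnel reflections, that suitable standing waves exist.

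Section~\ref{sec:model} defines the model and Sec.~\ref{sec:master} derives the master equation. Section~\ref{sec:cooling} bounds the phonon number and treats arbitrary shapes (Results 1 and 2). Section~\ref{sec:spheres} gives the exponential law and the cooling limit for spheres (Results 3 and 4). We conclude in Sec.~\ref{sec:conclusion}. The longer estimates are in Apps.~\ref{app:any}--\ref{app:converse}.

\section{Physical model and scattering matrix}\label{sec:model}

\subsection{Assumptions}

We set $\hbar$ and the speed of light to one and assume the following.
\begin{enumerate}
\item The object is rigid, homogeneous, and nonmagnetic, with mass $M$ and real refractive index $m>1$. It fills a bounded region $V$ with a smooth connected boundary, and its orientation is fixed.
\item It moves along $z$ in a nonoptical harmonic trap of frequency $\omega_t$, so that $\hat z=z_0(\hat b+\hat b^\dagger)$ with $z_0^2=1/(2M\omega_t)$. The mean optical force is compensated. Light is the only source of heating.
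\item The scattering matrix of the object alone is constant across the motional sidebands. The delay in the cavity is kept exactly.
\item Two mirrors in the far field cover the directions $\cA=\{\bq:|q_z|>\cos\theta_0\}$, where $0<\theta_0<\pi/2$. They return light to the object after a time $t_0$, with amplitude reflectivity $r<1$. Their reflection phase may depend on position and polarization. Light that misses them is lost.
\item The coupling is linearized in $\hat z$ and around a coherent drive, and the optical damping is slow compared with $\omega_t$ and $(1-r)/t_0$.
\end{enumerate}

\subsection{Scattering, force, and standing waves}

An incident wave $\int d\bq\,a(\bq)e^{ik\bq\cdot\bx}$ is specified by a square-integrable transverse vector field $a$ on the unit sphere. Far away in the direction $\bq$, the total field is
\be\label{eq:far}
\frac{2\pi}{ik|\bx|}\left[v(\bq)e^{ik|\bx|}-a(-\bq)e^{-ik|\bx|}\right],\quad v=Sa,
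\ee
where $S$ is unitary. Let $P$ be multiplication by $kq_z$, and let $\Pi$ project onto amplitudes supported in $\cA$. Displacing the object turns $S$ into $e^{-iPz}Se^{iPz}=S(1+izQ+\dots)$, where
\be
Q=P-S^\dagger PS,\qquad \|Q\|\le2k.
\ee
This is the generalized Wigner-Smith operator~\cite{Ambichl17,Hupfl26}. For $\|a\|=1$, the momentum transferred per photon is $\langle a,Qa\rangle$.

Define $(\cT a)(\bq)=a(-\bq)^*$. By Eq.~\eqref{eq:far}, the complex conjugate of the total field has the incident amplitude $\Theta a$, where $\Theta=\cT S$. Thus $\Theta$ is antiunitary and $\Theta^2=1$. Since $\cT P=-P\cT$, it commutes with $Q$. We call $a$ a {\it standing wave} if $\Theta a=a$, which means that the total field is real. Its {\it leakage} is the fraction of the flux that misses the mirrors,
\be
\ell=\frac{\|(1-\Pi)a\|^2}{\|a\|^2}=\frac{\|(1-\Pi)v\|^2}{\|v\|^2}.
\ee

\section{Master equation with scattering into the cavity}\label{sec:master}

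The mirrors act as $(\mathcal Mv)(-\bq)=rU(\bq)v(\bq)$ for $\bq\in\cA$ and as zero elsewhere, with $U(\bq)$ a unitary Jones matrix. One round trip is described by $W=\mathcal MS$, which satisfies $WW^\dagger=r^2\Pi$. In a frame rotating at $\omega_0=k$, the field operators arriving at the object at rest obey
\be\label{eq:loop}
\hat a(t)=W\hat a(t-t_0)+D\hat a_{\rm in}(t),
\ee
where $D=(1-r^2\Pi)^{1/2}$. The free field $\hat a_{\rm in}$ enters through the mirrors and past them.

A laser at $\omega_0-\delta$ maintains a circulating photon flux $\Phi$ with a normalized profile $d$. Every $d=\Pi d$ can be produced, because the required input is proportional to $(1-e^{-i\delta t_0}W)d$ and is supported in $\cA$. Linearizing the force $\hat a^\dagger Q\hat a$ gives
\be
\hat H_{\rm int}=-\sqrt\Phi\,\hat z\,(u^\dagger\hat a+\hat a^\dagger u),\qquad u=Qd.
\ee

At frequency $\vartheta/t_0$, Eq.~\eqref{eq:loop} is solved by $\hat a=(1-e^{i\vartheta}W)^{-1}D\hat a_{\rm in}$. Vacuum fluctuations of the input therefore produce the force spectrum $\Phi\cR(\vartheta)$, with
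\be\label{eq:R}
\begin{split}
\cR(\vartheta)&=\|D(1-e^{-i\vartheta}W^\dagger)^{-1}u\|^2\\
&=\|u\|^2+2\,{\rm Re}\sum_{j\ge1}e^{ij\vartheta}\langle u,W^ju\rangle.
\end{split}
\ee
The second line uses $D^2=1-WW^\dagger$, and the series converges because $\|W\|=r<1$. The usual weak-coupling elimination of the light~\cite{Marquardt07,WilsonRae07} yields
\be\label{eq:master}
\begin{split}
\dot{\hat\rho}&=-i[\omega_t\hat b^\dagger\hat b,\hat\rho]+A_-\mathcal D[\hat b]\hat\rho+A_+\mathcal D[\hat b^\dagger]\hat\rho,\\
A_\mp&=\Phi z_0^2\,\cR\big((\pm\omega_t-\delta)t_0\big).
\end{split}
\ee
Here $\mathcal D[L]\hat\rho=L\hat\rho L^\dagger-\{L^\dagger L,\hat\rho\}/2$, and the optical spring is included in $\omega_t$. If $A_->A_+$, the steady state has $\bar n=A_+/(A_--A_+)$, independently of $\Phi$.

Equation~\eqref{eq:master} is a three-dimensional counterpart of the transfer-matrix theory of Ref.~\cite{Xuereb09}. Without mirrors, both rates equal the free-space recoil rate $\Gamma=\Phi z_0^2\|u\|^2$ of Refs.~\cite{Maurer23,Hupfl26}. If $W$ is replaced by a multiple of the projector onto one mode, $\cR$ becomes one resonance on a flat background, as in Ref.~\cite{Pflanzer12}. We make neither simplification.

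\section{Cooling}\label{sec:cooling}

\subsection{Matched cavities}

Let $a$ be a normalized standing wave and $v=Sa$. We call the cavity {\it matched} to $a$ if $U(\bq)v(\bq)=v(\bq)^*$ on $\cA$. Reciprocal mirrors with this property always exist. In the axes of its polarization ellipse, $v(\bq)=e^{i\varphi}(v_1,iv_2)$ with real $v_1,v_2$, and we may take $U=e^{-2i\varphi}{\rm diag}(1,-1)$. For locally linear polarization the scalar $e^{-2i\varphi}$ suffices. This is an ordinary mirror whose surface follows the wavefront.

A matched cavity obeys $Wa=r\Pi a$. Hence
\be
\langle u,a\rangle=\big\langle D(1-W^\dagger)^{-1}u,\,D^{-1}(1-r\Pi)a\big\rangle.
\ee
The second vector has squared norm $\ell+(1-\ell)\lm$, where $\lm=(1-r)/(1+r)$. For high finesse $\mathcal F$ one has $\lm\approx\pi/(4\mathcal F)$. The Cauchy-Schwarz inequality gives
\be\label{eq:R0}
\cR(0)\ge\frac{|\langle a,u\rangle|^2}{\ell+\lm}.
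\ee
With the coupling $g=z_0\sqrt{\Phi/t_0}\,|\langle a,u\rangle|$ and the loss rate $\kappa=4(\ell+\lm)/t_0$, we define
\be\label{eq:C}
\cC=\frac{g^2}{\kappa\Gamma}=\frac{|\langle a,u\rangle|^2}{4(\ell+\lm)\|u\|^2}.
\ee
From now on $\delta=\omega_t$. Then Eq.~\eqref{eq:R0} reads $A_-\ge4\cC\Gamma$.

Other transverse modes could resonate with the Stokes light. By Eq.~\eqref{eq:R}, however, the mean of $\cR$ over one period is exactly $\|u\|^2$. As $\cR\ge0$, it exceeds $K\|u\|^2$ on at most a fraction $1/K$ of the period. Consequently, for any $1<K<4\cC$,
\be\label{eq:nbound}
\bar n\le\frac{K}{4\cC-K}
\ee
for all values of $2\omega_tt_0$ modulo $2\pi$ outside a set of measure at most $2\pi/K$. Every interval longer than $2\pi/K$ thus contains admissible values. They can be selected through the trap frequency or the cavity length, with $W$ unchanged.

\subsection{Arbitrary sizes and shapes}

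Scattering alone sets no cooling limit for any object.

\medskip
{\bf Result 1.} {\it For every dielectric and every aperture $\theta_0$, there are matched cavities with $r<1$ and drives for which $\cC$ is arbitrarily large. In every interval of $\omega_tt_0$, the infimum of $\bar n$ over passive cavities is zero.}
\medskip

The proof is in App.~\ref{app:any}. It starts from eigenvectors of $Q$ with small eigenvalues, which Ref.~\cite{Hupfl26} proposed for exerting forces with little recoil. We show that every object has infinitely many of them and that their action can be reproduced through any aperture. These modes barely touch the object, so they may require an extremely high finesse. The remaining results provide a force of order $k$ per photon.

\subsection{Large smooth objects}

Suppose that the $z$ axis meets the object in a single segment and is normal to the surface at both ends. Every smooth convex body has such an axis, namely a longest chord. Let $r_1=(m-1)/(m+1)$.

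\medskip
{\bf Result 2.} {\it Fix such a shape, an aperture $\theta_0$, and $r<1$. For every sufficiently large size $R$, and after a relative change of $k$ of order at most $(kR)^{-1/2}$, there are a matched cavity and a drive with}
\be\label{eq:smooth}
|\langle a,u\rangle|\ge\frac{r_1^2k}{2},\qquad \cC\ge\frac{r_1^2}{60\,\lm}.
\ee

To prove this, we use a beam that stays near the axis through all internal reflections. Appendix~\ref{app:smooth} constructs a normalized $d$, supported within an angle $O((kR)^{-1/2})$ of $\ev_z$, such that
\be\label{eq:beam}
\|(1-\Pi)Sd\|^2\le\lm,\quad \langle Sd,(1-q_z)Sd\rangle\ge\tfrac32r_1^2.
\ee
Since $Pd=kd+o(k)$, we have $Su=k(1-q_z)Sd+o(k)$. For large sizes it follows that $f=\langle d,u\rangle\ge r_1^2k$. The inequality $(1-q_z)^2\le2(1-q_z)$ then gives $\|u\|^2\le3kf$.

Now write $d=a_++ia_-$ with the standing waves $a_+=(d+\Theta d)/2$ and $a_-=(d-\Theta d)/(2i)$. Both satisfy $\|a_\pm\|\le1$ and $\|(1-\Pi)a_\pm\|^2\le\lm/4$. One of them has $|\langle a_\pm,u\rangle|\ge f/2$. Normalizing it, we find from Eq.~\eqref{eq:C}
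\be
\cC\ge\frac{f^2/4}{5\lm\cdot3kf}\ge\frac{r_1^2}{60\,\lm},
\ee
which proves Result 2.

This bound does not depend on size, shape, or aperture, although the size at which it sets in depends on the other parameters. For the values $m^2=2.1$ and $\mathcal F=5\times10^5$ of Ref.~\cite{Pflanzer12}, it gives $\cC>300$.

\section{Cavity optomechanics with large spheres}\label{sec:spheres}

For a sphere we can determine how fast the leakage vanishes. Let $X=kR$ and $\gamma={\rm artanh}(\sin\theta_0)$, and define
\be
\sigma_-=\frac{m\,\theta_0^2}{2(m+1)},\qquad \sigma_+=2\gamma\max(m,2e^\gamma).
\ee

{\bf Result 3.} {\it (a) For each $0<\sigma<\sigma_-$ there is $c>0$ such that every sufficiently large sphere has a normalized, azimuthally polarized standing wave with
\be\label{eq:exp}
|\langle a,Qa\rangle|\ge ck,\qquad \ell\le e^{-\sigma X}.
\ee
(b) For each $\sigma>\sigma_+$, each $c>0$, and all sufficiently large $X$, every normalized standing wave with $|\langle a,Qa\rangle|\ge ck$ has $\ell\ge e^{-\sigma X}$.}
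\medskip

The mirrors in part (a) are ordinary surfaces of revolution. For the drive $d=\Pi a/\|\Pi a\|$ and large $X$, Eq.~\eqref{eq:C} gives
\be
\cC\ge\frac{c^2}{32\,(e^{-\sigma X}+\lm)}.
\ee
The scattering-limited cooperativity, obtained for $\lm\to0$, therefore grows exponentially with the radius. Since $\cC\le1/(4\ell)$, part (b) excludes faster than exponential growth at a fixed force per photon. It is proved in App.~\ref{app:converse}. We now prove part (a).

\subsection{The standing wave}

We use the axially symmetric transverse electric multipoles
\be
e_l=-\sqrt{\frac{2l+1}{4\pi\lambda}}\;\partial_\theta P_l(\cos\theta)\,\ev_\phi,\quad\lambda=l(l+1),
\ee
with $l\ge1$. They are real and orthonormal. They obey $\cT e_l=(-1)^le_l$ and
\be\label{eq:rec}
q_ze_l=\beta_le_{l-1}+\beta_{l+1}e_{l+1},\quad\beta_l=\sqrt{\frac{l^2-1}{4l^2-1}}.
\ee

As in complex angular momentum theory~\cite{Nussenzveig}, we continue the radial functions in $\lambda$. Let $h(\lambda,y)$ solve $h''+(1-\lambda/y^2)h=0$ with $h\sim e^{iy}$ as $y\to\infty$. Its Volterra series shows that it is entire in $\lambda$, and so is $\bar h(\lambda,y)=h(\lambda^*,y)^*$. The derivative of $|h|^2+|h'|^2$ is at most $|\lambda|/y^2$ times this quantity in modulus. Hence
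\be\label{eq:h}
|h|^2+|h'|^2\le2e^{|\lambda|/y}.
\ee

Up to a sign, the solution regular at the origin is $Y_e=(h-\bar h)/(2i)$ for even $l$ and $Y_o=(h+\bar h)/2$ for odd $l$. For $p=e,o$, define the Jost functions
\be
\begin{split}
J_p(\lambda)={}&m\,\bar h(\lambda,X)Y_p'(\lambda,mX)\\
&-\bar h'(\lambda,X)Y_p(\lambda,mX),
\end{split}
\ee
and write $J_l$ for the value at $\lambda=l(l+1)$ with the parity of $l$. Equation~\eqref{eq:h} implies, for all complex $\lambda$,
\be\label{eq:J}
|J_p(\lambda)|\le2m\,e^{\alpha|\lambda|/X},\qquad\alpha=\frac{m+1}{2m}.
\ee

For these multipoles the radial function and its derivative are continuous at the surface. The real interior solution $Y_p(\lambda,my)$ therefore continues outside as $(J_lh-J_l^*\bar h)/(2i)$. Comparison with Eq.~\eqref{eq:far} gives $Se_l=s_le_l$ with $s_l=(-1)^lJ_l/J_l^*$. It also shows that
\be\label{eq:v}
v=\sum_lw_lJ_le_l,\quad w_l=\sqrt{4\pi\lambda(2l+1)}\,e^{-\tau\lambda/X},
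\ee
is the outgoing amplitude of an exact real solution. The sum converges for every fixed $\tau>\alpha$. Our standing wave is $a=\cT v/\|v\|$.

The Gaussian weight is imposed on the field {\it inside} the sphere. As a result, the poles of the Mie coefficients appear in neither the incident nor the outgoing amplitude. Appendix~\ref{app:leak} uses this to show that, for any $0<\theta_1<\theta_0$,
\be\label{eq:leak}
\|(1-\Pi)v\|^2=O\!\left(X^7\exp\left[-\frac{\theta_1^2X}{2(\tau+\alpha)}\right]\right).
\ee

\subsection{Coupling and recoil}

Insert $e^{iy+i\lambda/(2y)}$ into the radial equation. For bounded $s=\lambda/X\ge0$, the modulus of the residual has an integral $O(1/X)$ over $y\ge X$. By the estimate that led to Eq.~\eqref{eq:h}, this function and its derivative approximate $h$ and $h'$ to the same order. With $\varphi=mX+s/(2m)$, we obtain up to $O(1/X)$
\be
\begin{split}
J_e&=e^{-i(X+s/2)}(m\cos\varphi+i\sin\varphi),\\
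J_o&=e^{-i(X+s/2)}(-m\sin\varphi+i\cos\varphi).
\end{split}
\ee
To this accuracy $|J_e|^2+|J_o|^2=m^2+1$, and
\be\label{eq:JJ}
J_e^*J_o=-\tfrac12(m^2-1)\sin2\varphi+im.
\ee

Sums with the weights $w_l^2$ are Riemann sums for the measure $4\pi X^2se^{-2\tau s}ds$. Equation~\eqref{eq:J} controls their tails uniformly in $X$. Therefore
\be\label{eq:norm}
\|v\|^2=\frac{\pi X^2}{2\tau^2}\left[m^2+1+o(1)\right].
\ee
For a standing wave, $\langle a,Qa\rangle=-2\langle v,Pv\rangle/\|v\|^2$. By Eq.~\eqref{eq:rec}, $\langle v,Pv\rangle=2k\sum_l\beta_{l+1}w_lw_{l+1}{\rm Re}(J_l^*J_{l+1})$, and $\beta_l\to1/2$. Setting $r_2=(m^2-1)/(m^2+1)$ and integrating over $s$ gives
\be\label{eq:force}
\langle a,Qa\rangle=2kr_2\,{\rm Im}\frac{e^{2imX}}{[1-i/(2m\tau)]^2}+o(k).
\ee

Choose two different values of $\tau$ close to $\alpha$. The phases of their denominators differ modulo $\pi$. For every large $X$, one of them thus gives $|\langle a,Qa\rangle|\ge ck$ with a fixed $c>0$. As $\tau\to\alpha$ and $\theta_1\to\theta_0$, the decay constant in Eq.~\eqref{eq:leak} tends to $\theta_0^2/(4\alpha)=\sigma_-$. Together with Eq.~\eqref{eq:norm}, this proves part (a).

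We also need the recoil. For bounded $s$, Eq.~\eqref{eq:JJ} gives
\be
|s_l-s_{l+1}|=\frac{2|{\rm Re}\,J_l^*J_{l+1}|}{|J_lJ_{l+1}|}\le2r_2+o(1).
\ee
The only nonzero entries of $SQ=[S,P]$ connect $l$ and $l+1$, and their modulus is $k\beta_{l+1}|s_l-s_{l+1}|$. Since $\beta_l<1/2$ and the weight of $a$ at large $s$ is uniformly small,
\be\label{eq:recoil}
\|Qa\|\le2kr_2+o(k).
\ee

\subsection{Cooling at fixed finesse}

We now tune the wavelength so that $\sin2mX=\pm1$, which requires a relative change of order $1/X$. In this case the exceptional set in Eq.~\eqref{eq:nbound} can be dispensed with.

\medskip
{\bf Result 4.} {\it Fix $\theta_0$, $0<r<1$, and $\omega_tt_0\notin\pi\mathbb Z$. As $X\to\infty$ through the tuned values, there are matched cavities for which
\be\label{eq:ideal}
\bar n\to\frac{(1-r)^2}{4r\sin^2\omega_tt_0},\qquad \frac{A_-}{\Phi z_0^2k^2}\to\frac{4r_2^2}{\lm}.
\ee
With three orthogonal mirror pairs, $\theta_0<\pi/4$, and incommensurate trap frequencies, this holds for all three axes at once.}
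\medskip

For each fixed $\tau$, Eqs.~\eqref{eq:leak} and \eqref{eq:norm}--\eqref{eq:recoil} hold for every aperture. We may therefore let $\tau\to\infty$ so slowly with $X$ that the error terms still vanish, and that $a$ and $v$ concentrate in shrinking cones around $\pm\ev_z$. Then $f=\langle a,Qa\rangle$ satisfies $|f|/k\to2r_2$. Equation~\eqref{eq:recoil} gives
\be
\|(Q-f)a\|^2=\|Qa\|^2-f^2=o(k^2).
\ee
For $d=\Pi a/\|\Pi a\|$ we thus have $u=fa+o(k)$ and $\|(W-r)a\|\to0$. The series in Eq.~\eqref{eq:R} is dominated by a geometric one, so
\be
\frac{\cR(\vartheta)}{f^2}\to\frac{1-r^2}{(1-r)^2+4r\sin^2(\vartheta/2)}
\ee
uniformly in $\vartheta$. This yields Eq.~\eqref{eq:ideal}.

For three axes, we use rotated copies of the mirrors and the drive. The three standing waves are asymptotically orthogonal, and each still satisfies $\|(W-r)a\|\to0$. The drive along $z$ couples to the motion along $x$ through a vector of norm at most $k\|q_xd\|+k\|q_xSd\|=o(k)$, and likewise for the other pairs. Since $\|(1-e^{i\vartheta}W)^{-1}\|\le1/(1-r)$, all cross rates vanish relative to $A_-$. This completes the proof.

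For $1-r\ll1$ and $\omega_tt_0\ll1$, Eq.~\eqref{eq:ideal} becomes $\bar n=(\kappa/4\omega_t)^2$. This is the limit of an ideal cavity with no scattering at all~\cite{Marquardt07,WilsonRae07}. The values of $r$ and $\omega_tt_0$ in Ref.~\cite{Pflanzer12} ($\mathcal F=5\times10^5$, length $4$~mm, $\omega_t=2\pi\times136$~kHz) give the limiting value $\bar n\approx0.02$.

The same beam is useful without mirrors. The sideband light is $Su=fSa+o(k)$, so the fraction collected in $\cA$ tends to one. The collection efficiency studied in Refs.~\cite{Maurer23,Hupfl26} thus approaches unity for large spheres, however small $\theta_0$ is.

\section{Conclusion and Outlook}\label{sec:conclusion}

The size limit found in Ref.~\cite{Pflanzer12} belongs to the Gaussian mode assumed there. When the mirrors are matched to a standing wave of the object, scattering imposes no lower bound on the phonon number of any lossless dielectric. Large smooth convex objects have a cooperativity set by the finesse. For spheres the scattering loss is exponentially small in the radius, and the ideal sideband limit is reached in three dimensions.

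These are statements about the model of Sec.~\ref{sec:model}. Results 2--4 are asymptotic, and we have not determined the size at which they become accurate. The mirrors must remain in the far field, and the linearization must remain valid as $r\to1$. Absorption, surface roughness, and misalignment will add to the loss. An external heating rate $\Gamma_{\rm ext}$ adds $\Gamma_{\rm ext}/(A_--A_+)$ to $\bar n$, which matters for heavy objects because $z_0^2\propto1/M$.

Two questions follow naturally. The exact decay constant of the leakage is open, since $\sigma_-$ and $\sigma_+$ do not coincide. It would also be useful to know how much of the gain survives with spherical mirrors.

\appendix

\section{Weakly scattered modes of an arbitrary object}\label{app:any}

Here we prove Result 1. Let $Ha$ be the incident field restricted to $V$, and let $\chi=m^2-1$. The total field in $V$ solves $(1-\chi\mathcal G)E=Ha$. The operator $\mathcal G$ is convolution with $e^{ik|\bx|}/(4\pi|\bx|)$ followed by $k^2+\nabla\nabla\cdot$. This equation is uniquely and boundedly solvable in $L^2(V)$~\cite{ColtonKress,Kirsch07}. Its far field gives
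\be\label{eq:fact}
F\equiv S-1=\frac{ik^3}{8\pi^2}H^\dagger TH,\quad T=\chi(1-\chi\mathcal G)^{-1}.
\ee
The static part of $-\mathcal G$ is the longitudinal projector compressed to $V$, which lies between $0$ and $1$. The remainder has a weakly singular kernel. Hence $T=T_0+T_1$, with $T_0\ge\chi/(1+\chi)$ and $T_1$ compact. The operators $F$ and $Q=S^\dagger[F,P]$ are compact.

{\it The rank of $Q$ is infinite.} Suppose that it is $N<\infty$. The operator $[F,P]$ has the continuous kernel $k(q_z'-q_z)F(\bq,\bq')$, so every matrix of values of this kernel has rank at most $N$. Take the points $\bq_i$ on the equator and the points $\bq_j'$ on a nearby circle of latitude. The factor $q_z'-q_z$ is then a nonzero constant and can be divided out. Now let the second circle approach the equator.

By Eq.~\eqref{eq:fact}, the form $\langle E,TE'\rangle$ then has rank at most $N$ on the span of the plane waves $\ev_ze^{ik\bq\cdot\bx}$ with $q_z=0$. This span is infinite dimensional. It therefore contains an orthonormal sequence with $\langle E_j,TE_j\rangle=0$. But $T_1E_j\to0$ and $T_0\ge\chi/(1+\chi)$, a contradiction.

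Since $Q$ commutes with $\Theta$, there is an infinite orthonormal sequence of standing waves with $Qa_j=f_ja_j$ and $f_j\ne0$. Compactness gives $\|Fa_j\|\to0$.

{\it Approximation through the aperture.} Let $B$ be an open ball containing the closure of $V$. Denote by $|a|_B$ the $L^2(B)$ norm of the incident field. Interior estimates for the Helmholtz equation bound both $Ha$ and $HPa=-i\partial_zHa$ by a constant times $|a|_B$. Equation~\eqref{eq:fact} and $Q=[F,P]+F^\dagger[F,P]$ then give
\be\label{eq:cont}
\begin{split}
\|Fa\|+\|Qa\|+|\Theta a|_B&\le{\rm const}\,|a|_B,\\
|\langle a,Qa'\rangle|&\le{\rm const}\,|a|_B|a'|_B.
\end{split}
\ee
For $\Theta$ we used $\Theta a=\cT a+\cT Fa$ and $|\cT a|_B=|a|_B$.

Amplitudes supported in $\cA$ are dense with respect to $|\cdot|_B$. Indeed, suppose that a field in $L^2(B)$ is orthogonal to all their incident waves. Its transverse Fourier transform at wave number $k$ vanishes on $\cA$. By analyticity it vanishes in all directions, so the field is orthogonal to every incident wave.

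Fix $j$ and choose $d_i=\Pi d_i$ with $|d_i-a_j|_B\to0$. Let $\tilde a_i=(d_i+\Theta d_i)/2$. Equation~\eqref{eq:cont} implies $Qd_i\to f_ja_j$, $\langle\tilde a_i,Qd_i\rangle\to f_j$, and $Fd_i\to Fa_j$. Moreover, $(1-\Pi)\tilde a_i=(1-\Pi)\cT Fd_i/2$. Hence
\be
\liminf_{i\to\infty}\frac{|\langle\tilde a_i,Qd_i\rangle|^2}{4\|(1-\Pi)\tilde a_i\|^2\|Qd_i\|^2}\ge\frac1{\|Fa_j\|^2}.
\ee
The quotient does not depend on normalization and is the limit of $\cC$ as $r\to1$. The right-hand side diverges with $j$, so $\cC$ is unbounded. Equation~\eqref{eq:nbound} gives the statement about $\bar n$.

\section{A beam along a normal chord}\label{app:smooth}

We prove Eq.~\eqref{eq:beam} with wave packets of the Gaussian-beam type~\cite{Ralston82}. Working in the time domain avoids any estimate of the object's resonances. By scaling, we keep the object fixed and let $k\to\infty$. Fields are measured in the energy norm.

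{\it Packets.} Take an index $\mu\in\{1,m\}$, a direction $\epsilon=\pm1$, a point $z_*$ on the axis, a time $t_*$, and a Schwartz function $\psi$ on $\mathbb R^2\times\mathbb R$. Superpose plane waves with wave vectors $(\sqrt k\,\mathbf p,\epsilon\mu(k+\sqrt k\,p_3))$ and weights $k^{3/4}\tilde\psi(\mathbf p,p_3)$. Here $\tilde\psi$ is the Fourier transform, cut off smoothly at radius $\sqrt k/4$. The polarization is the transverse projection of $\ev_x$. This is an exact solution in the homogeneous medium.

The frequencies are $k+\sqrt k\,p_3+|\mathbf p|^2/(2\mu^2)$, with a Taylor remainder of order $k^{-1/2}(|\mathbf p|+|p_3|)^3$. For bounded times, therefore,
\be
E=k^{3/4}e^{ik\zeta}\left[\ev_x\psi_t(\sqrt k\,\bx_\perp,\sqrt k\,\zeta)+O(k^{-1/2})\right].
\ee
Here $\zeta=\epsilon\mu(z-z_*)-(t-t_*)$ and $\psi_t=e^{i(t-t_*)\Delta_\perp/(2\mu^2)}\psi$. The magnetic field has the same form with $\epsilon\mu\ev_y$ in place of $\ev_x$. The remainders and their derivatives decay rapidly in the scaled variables. The energy is $2\mu\|\psi\|^2+o(1)$.

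{\it One reflection.} Let the center reach an end of the chord at $(z_*,t_*)$. There the surface is $z-z_*=\mathcal K(\bx_\perp)+O(|\bx_\perp|^3)$, with a quadratic form $\mathcal K$. With $\by=\sqrt k\,\bx_\perp$, the leading profile on the surface is
\be
e^{i\epsilon\mu\mathcal K(\by)}\,\psi\big(\by,\sqrt k\,(t_*-t)\big).
\ee
Let $\mu'$ be the index on the other side. Choose reflected and transmitted packets whose surface profiles equal this one times $(\mu-\mu')/(\mu+\mu')$ and $2\mu/(\mu+\mu')$, respectively. This is possible because quadratic phases preserve the Schwartz class. The tangential fields then match at leading order. The remaining jumps have amplitude $O(k^{1/4})$ and are concentrated on an area $O(k^{-1})$ during a time $O(k^{-1/2})$.

Remove these jumps by extending them into a surface layer of thickness $1/k$ and subtracting the extension. Each derivative costs at most a factor $k$. The residual in Maxwell's equations thus has amplitude $O(k^{5/4})$ in a volume $O(k^{-2})$. Its norm is $O(k^{1/4})$, and the time integral of the norm is $O(k^{-1/4})$.

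{\it Many reflections.} Start with a normalized incident packet along $+z$ whose $\tilde\psi$ has compact support. Follow it through a fixed number $j$ of encounters with the surface. Use each packet on its own side only, and switch it on or off while its center is on the other side. This adds errors smaller than any power of $1/k$. The exterior packets never meet the object again. By nonstationary phase, their overlap with it is negligible also when integrated over large $|t|$.

Stop when the interior packet is in the middle of the chord. Its norm is at most $r_1^{j-1}+o(1)$. The exact evolution is unitary, so Duhamel's formula shows that the scattered state equals the sum of the $j$ outgoing packets up to an error $r_1^{j-1}+o(1)$. These packets have distinct centers and are asymptotically orthogonal. Their directions concentrate at $\pm\ev_z$, and the first travels backward with energy $r_1^2+o(1)$. For any $\eta>0$, we can thus choose $j$ and then $k$ so large that the scattered state has
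\be\label{eq:avg}
\langle1-\Pi\rangle\le\eta,\qquad\langle1-q_z\rangle\ge2r_1^2-\eta.
\ee

{\it Selecting a frequency.} The time-dependent scattering operator acts on each frequency shell as the stationary matrix $S$. Hence Eq.~\eqref{eq:avg} bounds the averages of the two quantities in Eq.~\eqref{eq:beam} over the incident spectrum, with $d$ the normalized amplitude on each shell. The first condition in Eq.~\eqref{eq:beam} fails with probability at most $\eta/\lm$. Since $1-q_z\le2$, the second holds with probability at least $r_1^2/4-\eta/2$. For small $\eta$, some frequency satisfies both. The compact support of $\tilde\psi$ gives the stated ranges of frequency and angle.

\section{Leakage of the standing wave of a sphere}\label{app:leak}

We prove Eq.~\eqref{eq:leak} by the finite-propagation method of Ref.~\cite{CGT82}. Put $\lambda=\nu^2-1/4$ and define the even entire functions
\be
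G_\pm(\nu)=\tfrac12e^{-\tau\lambda/X}\left[J_e(\lambda)\pm J_o(\lambda)\right].
\ee
Equation~\eqref{eq:v} becomes $v=-\ev_\phi\,\partial_\theta[Z_+(\theta)+Z_-(\pi-\theta)]$, where
\be
Z_\pm(\theta)=\sum_{l\ge0}(2l+1)G_\pm(l+\tfrac12)P_l(\cos\theta).
\ee
It suffices to estimate $\partial_\theta Z_\pm$ for $\theta>\theta_0$, and we drop the subscript.

For $X\ge1$ and $\nu=\nu_1+i\nu_2$, Eq.~\eqref{eq:J} gives
\be
|G(\nu)|\le{\rm const}\;e^{[-(\tau-\alpha)\nu_1^2+(\tau+\alpha)\nu_2^2]/X}.
\ee
The function $\tilde G(y)=(2\pi)^{-1}\int G(\nu)e^{i\nu y}d\nu$ is even. For $y\ge\theta_1$, shift the contour to $\nu_2=\theta_1X/[2(\tau+\alpha)]$. With $\Sigma=\theta_1^2/[4(\tau+\alpha)]$, this yields
\be\label{eq:tail}
|\tilde G^{(j)}(y)|\le{\rm const}\;X^{j+1/2}e^{-\Sigma X}e^{-\nu_2(y-\theta_1)}.
\ee
Use a fixed smooth even cutoff to write $\tilde G=\tilde G_1+\tilde G_2$, where $\tilde G_1$ is supported in $|y|<\theta_0$ and $\tilde G_2$ in $|y|\ge\theta_1$. Let $G=G_1+G_2$ be the corresponding decomposition.

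The part $G_1$ does not leak. Mehler's formula~\cite{DLMF} states that
\be
P_l(\cos\theta)=\frac{\sqrt2}{\pi}\int_\theta^\pi\frac{\sin[(l+\frac12)y]}{\sqrt{\cos\theta-\cos y}}\,dy.
\ee
Poisson summation gives
\be
\begin{split}
&\sum_{l\ge0}(2l+1)G_1(l+\tfrac12)\sin[(l+\tfrac12)y]\\
&\qquad=-2\pi\sum_{j\in\mathbb Z}(-1)^j\tilde G_1'(y+2\pi j),
\end{split}
\ee
which vanishes for $\theta_0\le y\le\pi$. Thus $G_1$ contributes nothing to $Z(\theta)$ for $\theta\ge\theta_0$.

For the other part, Eq.~\eqref{eq:tail} and three integrations by parts give $|G_2(\nu)|\le{\rm const}\,X^{7/2}e^{-\Sigma X}(1+|\nu|)^{-3}$ on the real axis. Its contribution to $v$ has squared norm
\be
4\pi\sum_l\lambda(2l+1)|G_2(l+\tfrac12)|^2=O(X^7e^{-2\Sigma X}),
\ee
which is Eq.~\eqref{eq:leak}.

\section{Lower bound on the leakage}\label{app:converse}

Here we prove Result 3(b), for both polarizations and all azimuthal orders. Let $N=\lceil X\max(m,2e^\gamma)\rceil$.

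{\it High multipoles.} In terms of the Riccati-Bessel functions $\psi_l$ and $\xi_l$, the eigenvalues of $S$ obey~\cite{Bohren}
\be
|s_l-1|=2\left|\frac{\Lambda\psi_l(X)-\psi_l'(X)}{\Lambda\xi_l(X)-\xi_l'(X)}\right|,
\ee
where $\Lambda=m^{\pm1}\psi_l'(mX)/\psi_l(mX)$. For $l>N$, the radial equation shows that $\psi_l$ is positive and increasing on $(0,mX]$. Thus $\Lambda>0$.

The quantity $|\xi_l(X)|^2$ is a polynomial in $X^{-2}$ with positive coefficients, beginning with $1+\lambda/(2X^2)$~\cite{DLMF}. Hence $|\xi_l|^2\ge3/2$ and
\be
{\rm Re}\frac{\xi_l'}{\xi_l}\le-\frac{|\xi_l|^2-1}{X|\xi_l|^2}\le-\frac1{3X}.
\ee
It follows that $|s_l-1|\le2|\psi_l|+6X|\psi_l'|$. We insert $|\psi_l|\le X^{l+1}/(2l+1)!!$, $\psi_l'=\psi_{l-1}-l\psi_l/X$, and $(2l+1)!!\ge(2l/e)^l$. This gives $|s_l-1|\le26\,l^2[eX/(2l)]^l$, and therefore
\be\label{eq:delta}
\delta_N\equiv\sup_{l>N}|s_l-1|=O\big(N^2(e/4)^Ne^{-\gamma N}\big).
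\ee

{\it Low multipoles.} Let $a$ be a normalized standing wave and $w=(S-1)a$. Then $\|(1-\Pi)w\|\le2\sqrt\ell$ and $|\langle a,Qa\rangle|\le2k\|w\|$. The part $w_N$ with $l\le N$ satisfies $\|w-w_N\|\le\delta_N$.

The azimuthal integral of $|w_N|^2$ is a nonnegative polynomial in $q_z$ of degree at most $2N+2$. By Chebyshev's extremal inequality, its maximum on $[-1,1]$ is at most $e^{(2N+2)\gamma}$ times its maximum on $|q_z|\le\cos\theta_0$, because $\cosh\gamma=1/\cos\theta_0$. By Nikolskii's inequality, the latter maximum is at most $O(N^2)$ times the integral over that interval. Hence $\|w_N\|\le{\rm const}\,Ne^{\gamma N}\|(1-\Pi)w_N\|$, and
\be
\frac{|\langle a,Qa\rangle|}{k}\le{\rm const}\;Ne^{\gamma N}\big(\sqrt\ell+\delta_N\big).
\ee
The term with $\delta_N$ tends to zero by Eq.~\eqref{eq:delta}. If the left-hand side is at least $c$, then $\ell\ge{\rm const}\,N^{-2}e^{-2\gamma N}$ for large $X$. Since $2\gamma N=\sigma_+X+O(1)$, this proves the claim.

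\end{document}
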